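# Free Banach lattices do not determine their generating spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the isomorphism problem for free Banach lattices in the negative. There are continuum many pairwise non-isomorphic separable uniformly convex spaces whose free Banach lattices are all lattice isomorphic. The same holds for free $p$-convex Banach lattices, for every $1\le p<\infty$. For $1<p<\infty$ we also solve the isometric problem: $\mathrm{FBL}^p[L_1]$ is lattice isometric to $\mathrm{FBL}^p[F]$ for a space $F$ that is not even isomorphic to $L_1$.

## 1. Introduction

All spaces are real, and $1\le p<\infty$. For a Banach space $E$ and a positively homogeneous function $f:E^*\to\mathbb R$, put
$$\|f\|=\sup\Big\{\Big(\sum_{k=1}^n|f(x_k^*)|^p\Big)^{1/p}:\ n\in\mathbb N,\ \sup_{x\in B_E}\sum_{k=1}^n|x_k^*(x)|^p\le1\Big\}.\tag{1}$$
The free $p$-convex Banach lattice $\mathrm{FBL}^p[E]$ is the closed lattice generated, in this norm, by the evaluations $\delta_x$, $x\in E$. Every operator from $E$ into a Banach lattice with $p$-convexity constant one extends uniquely to a lattice homomorphism on $\mathrm{FBL}^p[E]$, with the same norm [ART, JLTTT]. The free Banach lattice is $\mathrm{FBL}[E]=\mathrm{FBL}^1[E]$.

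The basic question is whether $\mathrm{FBL}^p[E]$ determines $E$. The best previous results that I know are the following.

* Avilés, Tradacete and Villanueva [ATV] proved that the lattices $\mathrm{FBL}[\ell_r]$, $1\le r<\infty$, are pairwise not lattice isomorphic.
* Oikhberg, Taylor, Tradacete and Troitsky [OTTT, §10] distinguished many more pairs. They also proved that a lattice isometry between $\mathrm{FBL}^p[E]$ and $\mathrm{FBL}^p[F]$ forces $E$ and $F$ to be isometric under smoothness assumptions on the duals.
* The endpoint $p=\infty$ was known to be different: there the free lattice does not distinguish infinite-dimensional spaces with monotone finite-dimensional decompositions [OTTT].

For finite $p$, Laustsen and Tradacete [LT, §6] call the existence of non-isomorphic spaces with lattice isomorphic free lattices "a major open problem". We solve it for every finite $p$.

Let $d_p(E,F)$ be the infimum of $\|T\|\|T^{-1}\|$ over all lattice isomorphisms $T$ of $\mathrm{FBL}^p[E]$ onto $\mathrm{FBL}^p[F]$.

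**Theorem A.** *Let $\varepsilon>0$. There are separable, uniformly convex and uniformly smooth spaces $Z_A$, indexed by the sets $A\subset\mathbb N$, such that for all $1\le p<\infty$:*

1. *$d_p(Z_A,Z_{A'})\le1+\varepsilon$ for all $A,A'$.*
2. *$Z_A$ and $Z_{A'}$ are isomorphic if and only if $A\triangle A'$ is finite.*
3. *The spaces $E=(\bigoplus_{A\text{ finite}}Z_A)_{\ell_1}$ and $F=(\bigoplus_{A\text{ cofinite}}Z_A)_{\ell_1}$ are not isomorphic, but $d_p(E,F)=1$.*

The free lattice does not even detect whether its generating space is a lattice.

**Theorem B.** *There are a space $E$ with a 1-unconditional basis and a separable space $F$, not isomorphic to a complemented subspace of any Banach lattice, such that $\mathrm{FBL}^p[E]$ and $\mathrm{FBL}^p[F]$ are lattice isomorphic for all $1\le p<\infty$.*

A different, topological method gives exact isometries.

**Theorem C.** *Let $\mathcal R_n\subset L_1=L_1[0,1]$ be the span of the first $n$ Rademacher functions, and let $F=(\bigoplus_nL_1/\mathcal R_n)_{\ell_1}$. Then $F$ is not isomorphic to a complemented subspace of any $L_1(\mu)$. Nevertheless, $\mathrm{FBL}^p[F]$ is lattice isometric to $\mathrm{FBL}^p[L_1]$ for every $1<p<\infty$.*

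Such examples must fail the Radon–Nikodým property.

**Proposition D.** *If $E$ has the Radon–Nikodým property and $F$ is arbitrary, then every lattice isometry of $\mathrm{FBL}^p[E]$ onto $\mathrm{FBL}^p[F]$ is induced by a linear isometry of $E$ onto $F$.*

In particular, the distance in Theorem A(3) is not attained. I do not settle the exact isometric problem for $p=1$ when both spaces fail the Radon–Nikodým property.

We use the following observation twice.

**(Σ)** Suppose $T_i:\mathrm{FBL}^p[E_i]\to\mathrm{FBL}^p[F_i]$ are lattice isomorphisms with $\|T_i^{\pm1}\|\le C$. Then there is a lattice isomorphism $T$ between the free lattices over $(\bigoplus E_i)_{\ell_1}$ and $(\bigoplus F_i)_{\ell_1}$, with $\|T^{\pm1}\|\le C$.

Indeed, extend the operator $(x_i)\mapsto\sum_i\bar\iota_iT_i\delta_{x_i}$, where $\bar\iota_i$ is the homomorphism induced by the inclusion of the $i$th summand. Do the same with the $T_i^{-1}$. Both compositions fix the generators, so they are identities.

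## 2. Changing free generators

Let $Y,V$ be Banach spaces, $G\subset V$ a closed subspace, and $B:G\to Y$ an operator. Form the pushout
$$Z(B)=(Y\oplus_2V)/\{(-Bg,g):g\in G\},$$
and write $[y,v]_B$ for its elements. Thus $[0,g]_B=[Bg,0]_B$ for $g\in G$.

If $B'-B$ extends to an operator $R:V\to Y$, then $[y,v]_{B'}\mapsto[y+Rv,v]_B$ is an isomorphism. To identify the free lattices, it suffices to have an extension with values in $\mathrm{FBL}[Y]$.

**Lemma 1.** *Let $B,B':G\to Y$ and $D:V\to\mathrm{FBL}[Y]$ be operators with $Dg=\delta_{(B'-B)g}$ for $g\in G$. Then for every $p$ there is a lattice isomorphism $T:\mathrm{FBL}^p[Z(B')]\to\mathrm{FBL}^p[Z(B)]$ with $\|T^{\pm1}\|\le1+\|D\|$.*

*Proof.* Let $\theta:\mathrm{FBL}[Y]\to\mathrm{FBL}^p[Z(B)]$ be the contractive lattice homomorphism with $\theta\delta_y=\delta_{[y,0]_B}$. Define $\theta'$ likewise for $B'$. Put
$$S[y,v]_{B'}=\delta_{[y,v]_B}+\theta Dv,\qquad S'[y,v]_B=\delta_{[y,v]_{B'}}-\theta'Dv .$$
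The first expression vanishes at $(y,v)=(-B'g,g)$, and the second at $(-Bg,g)$. So $S,S'$ are well-defined operators of norm at most $1+\|D\|$.

Let $T,T'$ be their extensions to lattice homomorphisms. Then $T'\theta=\theta'$, since these homomorphisms agree on every $\delta_y$. Hence
$$T'T\delta_{[y,v]_{B'}}=\big(\delta_{[y,v]_{B'}}-\theta'Dv\big)+\theta'Dv=\delta_{[y,v]_{B'}}.$$
Thus $T'T$ is the identity. By symmetry, so is $TT'$. ∎

**Corollary 2.** *Suppose that operators $j:Y\to V$ and $D:V\to\mathrm{FBL}[Y]$ satisfy $Djy=\delta_y$ for all $y$. Then $\mathrm{FBL}^p[V]$ and $\mathrm{FBL}^p[Y\oplus V/j(Y)]$ are lattice isomorphic for every $p$.*

*Proof.* The map $j$ is an isomorphic embedding. Apply Lemma 1 with $G=j(Y)$, $B=0$ and $B'=j^{-1}$. Here $Z(0)=Y\oplus_2V/G$, and $[y,v]_{B'}\mapsto jy+v$ is an isomorphism of $Z(B')$ onto $V$. ∎

One may always take $V=\mathrm{FBL}[Y]$. This already gives a counterexample whenever $Y$ is not isomorphic to a complemented subspace of a Banach lattice. Theorem B is a discrete version of this example.

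For finite-dimensional $Y$, the lattice $\mathrm{FBL}[Y]$ consists of all continuous positively homogeneous functions on $Y^*$. Its norm is equivalent to the supremum norm on the unit sphere $S_{Y^*}$.

**Proof of Theorem B.** First let $Y$ be finite-dimensional. Take a continuous partition of unity $\psi_1,\dots,\psi_N$ on $S_{Y^*}$, and points $y_i^*$ with $\psi_i(y_i^*)>0$. Extend the $\psi_i$ by positive homogeneity. Let $X$ be $\mathbb R^N$ with the 1-unconditional norm $\|a\|=\|\sum|a_i|\psi_i\|_{\mathrm{FBL}[Y]}$. Define $jy=(y_i^*(y))_i$ and $D_0a=\sum a_i\psi_i$, so that $\|D_0\|\le1$.

As the diameters of the supports tend to zero, $\sum_i\psi_i|y_i^*(y)-\delta_y|\to0$ uniformly on $S_{Y^*}$ and in $y\in B_Y$. Therefore $\|\delta-D_0j\|\to0$, and $\|jy\|\to1$ uniformly for $\|y\|=1$. Extend $(\delta-D_0j)j^{-1}$ from $j(Y)$ to $X$, losing at most a factor $\dim Y$ in norm, and add the extension to $D_0$. For a fine enough partition we obtain $D:X\to\mathrm{FBL}[Y]$ with $Dj=\delta$ and $\|j\|,\|D\|\le2$.

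By Gordon and Lewis [GL] (see also [DJT, Ch. 17]), the identities of the spaces $Y_n=\mathcal L(\ell_2^n)$ do not factor through Banach lattices with uniformly bounded constants. Construct $X_n,j_n,D_n$ for $Y_n$ as above, and put $Y=(\bigoplus Y_n)_{\ell_1}$ and $E=(\bigoplus X_n)_{\ell_1}$. Corollary 2 applies to $j=\bigoplus j_n$ and $D((x_n))=\sum\bar\iota_nD_nx_n$. Take $F=Y\oplus E/j(Y)$. This space contains the $Y_n$ uniformly complemented, so it is not isomorphic to a complemented subspace of a Banach lattice. ∎

## 3. Proof of Theorem A

### 3.1 Finite-dimensional blocks

**Lemma 3.** *Given $\epsilon,K>0$, there are $M\in\mathbb N$, a space $V$ isometric to $\ell_{6/5}^M$, a subspace $G$ and a quotient $Y$ of $V$, vectors $y_1,\dots,y_M\in B_Y$, and operators $B:G\to Y$ and $D:V\to\mathrm{FBL}[Y]$ such that:*

* *$Dg=\delta_{Bg}$ for $g\in G$;*
* *$|Dv|\le\epsilon\|v\|\,\frac1M\sum_j|\delta_{y_j}|$ for $v\in V$, and hence $\|B\|\le\epsilon$;*
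* *every linear extension $V\to Y$ of $B$ has norm at least $K$.*

*Proof.* Let $M=2N$. All norms and inner products on $\mathbb R^M$ refer to the uniform probability measure, so the coordinate vectors satisfy $\|e_j\|_r=M^{-1/r}$. Let $V=(\mathbb R^M,\|\cdot\|_{6/5})$.

By Kashin's theorem [K], there is an $N$-dimensional subspace $G$ on which $\|g\|_2\le\kappa\|g\|_1$, where $\kappa$ is an absolute constant. Let $P$ be the orthogonal projection onto $G$. Let $Q:V\to Y=V/G^\perp$ be the quotient map. Then $Y^*=(G,\|\cdot\|_6)$.

Let $O$ be a Haar-distributed orthogonal transformation of $G$. For $g\in G$ we have $(Og)(j)=\langle Og,MPe_j\rangle$, and $\|MPe_j\|_2\le M^{1/2}$. A coordinate of a uniform random unit vector in $\ell_2^N$ has sixth moment at most $15N^{-3}$. Therefore $\mathbb E\|Og\|_6^6\le120\|g\|_2^6$, and we can fix $O$ with
$$\sum_j\|OPe_j\|_6\le3M^{1/2}.$$

Suppose $R:V\to Y$ extends $QO$. Define $\tilde P:Y\to G$ by $\tilde PQ=P$. Then $O^{-1}\tilde PR$ is a projection onto $G$. Taking its trace gives
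$$\frac M2=M\sum_j\langle\tilde PRe_j,OPe_j\rangle\le M\cdot\|R\|M^{-5/6}\cdot3M^{1/2}.$$
Thus $\|R\|\ge M^{1/3}/6$. Put $B=\epsilon\kappa^{-2}M^{-1/6}QO$. Every extension of $B$ has norm at least $\epsilon M^{1/6}/(6\kappa^2)$, which exceeds $K$ for large $M$.

Let $y_j=Q(M^{5/6}e_j)\in B_Y$. For $f\in Y^*$ and $g\in G$ we have $|\langle f,Og\rangle|\le\kappa^2\|f\|_1\|g\|_{6/5}$. Consequently
$$\|B^*f\|\le\epsilon M^{-1/6}\|f\|_1=\frac\epsilon M\sum_j|f(y_j)|.$$
Let $\sigma:G^*\to V^*$ assign to each functional its norm-preserving extension. This extension is unique because $V^*$ is strictly convex, so $\sigma$ is continuous and homogeneous. The formula $(Dv)(f)=\sigma(B^*f)(v)$ defines the required linear map $D$. ∎

### 3.2 The spaces, and part (1)

Choose $\epsilon_1\le1$ with $(1+K_G\epsilon_1)^2\le1+\varepsilon$, where $K_G$ is Grothendieck's constant. Inductively choose $V_n,G_n,Y_n,B_n,D_n$ from Lemma 3 with parameters $\epsilon_n,K_n$, and fix a linear extension $R_n:V_n\to Y_n$ of $B_n$. The parameters are
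$$\epsilon_{n+1}=\min\Big(\frac{\epsilon_n}2,\frac1{\dim Y_n}\Big),\qquad K_n=n(r_n+2),\qquad r_n=\max_{m<n}\|R_m\|,\quad r_1=0.$$
Repeat each block infinitely often:
$$Y=\Big(\bigoplus_{n,k}Y_n\Big)_{\ell_4},\qquad V=\Big(\bigoplus_{n,k}V_n\Big)_{\ell_{4/3}},\qquad G=\Big(\bigoplus_{n,k}G_n\Big)_{\ell_{4/3}}.$$
Let $\iota_{nk}:Y_n\to Y$ be the coordinate inclusions.

For $A\subset\mathbb N$, let $B_A:G\to Y$ be the diagonal operator whose $(n,k)$ entry is $B_n$ if $n\in A$, and $0$ otherwise. Define $Z_A=Z(B_A)$. This is a quotient of $\ell_4(\ell_{6/5})\oplus_2\ell_{4/3}(\ell_{6/5})$, so it is uniformly convex and uniformly smooth.

We use [ATV, Lemma 3]: every operator $U$ from $\ell_4$ into a Banach lattice satisfies
$$\Big\|\sum_i a_i|Ue_i|\Big\|\le K_G\|U\|\,\|a\|_{\ell_{4/3}}.$$
Apply this to the contractions $e_{nk}\mapsto\delta_{\iota_{nk}y^{(n)}}$, where $y^{(n)}\in B_{Y_n}$. Then average each $y^{(n)}$ over the vectors given by Lemma 3. For finitely supported $v\in V$ we obtain
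$$\Big\|\sum_{n\ge m}\sum_k|\bar\iota_{nk}D_nv_{nk}|\Big\|_{\mathrm{FBL}[Y]}\le K_G\epsilon_m\|v\|.$$
Hence $D_Av=\sum_{n\in A}\sum_k\bar\iota_{nk}D_nv_{nk}$ defines an operator $V\to\mathrm{FBL}[Y]$ extending $\delta\circ B_A$. Moreover, $\|D_{A'}-D_A\|\le K_G\epsilon_m$ whenever $A\triangle A'\subset[m,\infty)$.

Lemma 1 now gives a lattice isomorphism $T:\mathrm{FBL}^p[Z_{A'}]\to\mathrm{FBL}^p[Z_A]$ with
$$\|T^{\pm1}\|\le1+K_G\epsilon_m\qquad\text{whenever }A\triangle A'\subset[m,\infty).\tag{2}$$
Taking $m=1$ proves part (1).

### 3.3 Part (2)

If $A\triangle A'$ is finite, then $B_{A'}-B_A$ extends to an operator $V\to Y$, so $Z_A\cong Z_{A'}$. The converse follows from a stronger statement.

**Lemma 4.** *If $Z_A$ is isomorphic to a complemented subspace of $Z_{A'}$, then $A\setminus A'$ is finite.*

*Proof.* Take $J:Z_A\to Z_{A'}$ and $L:Z_{A'}\to Z_A$ with $LJ=\mathrm{id}$. Put $W=V/G=(\bigoplus_{n,k}V_n/G_n)_{\ell_{4/3}}$. Define $i:Y\to Z_A$ and $q:Z_A\to W$ by $iy=[y,0]$ and $q[y,v]=v+G$. Then $q$ is a quotient map with kernel $i(Y)$. Define $i',q'$ likewise for $A'$.

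Every operator $Y\to W$ is compact, by Pitt's theorem for sums of finite-dimensional spaces. Indeed, otherwise a gliding hump would give a bounded operator taking the unit basis of $\ell_4$ to that of $\ell_{4/3}$.

Fix $n\in A\setminus A'$. Since $n\in A$, the formula $\pi_k[y,v]=y_{nk}+R_nv_{nk}$ defines operators $Z_A\to Y_n$, bounded uniformly in $k$, with $\pi_ki\iota_{nk}=\mathrm{id}$. Approximating $v_{nk}$ by a nearest point of $G_n$ and using $\|B_n\|\le1$ gives
$$\|\pi_kz\|\le2\|z\|+(1+\|R_n\|)\,\|(qz)_{nk}\|.$$
Put $S_k=\pi_kLi':Y\to Y_n$. Since $qLi'$ is compact, $\|S_k\|\le3\|L\|$ for all large $k$.

Since $n\notin A'$, we can write
$$S_kB_{A'}=S_kB_{A'\cap[1,n)}+S_kB_{A'\cap(n,\infty)}.$$
The first term extends to $V$ with norm at most $r_n\|S_k\|$. By Hahn–Banach and an Auerbach basis of $Y_n$, the second extends with norm at most $(\dim Y_n)\epsilon_{n+1}\|S_k\|\le\|S_k\|$. Let $U_k$ be the sum of these extensions.

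Then $\tilde S_k[y,v]=S_ky+U_kv$ defines an operator $Z_{A'}\to Y_n$. It satisfies $\tilde S_ki'=S_k$ and, for large $k$,
$$\|\tilde S_k\|\le3\|L\|(r_n+2).$$

The difference $\tilde S_k-\pi_kL$ vanishes on $\ker q'$. So it equals $C_kq'$, where $\sup_k\|C_k\|<\infty$. Since $q'Ji$ is compact,
$$a_k:=\tilde S_kJi\iota_{nk}=\mathrm{id}_{Y_n}+C_k(q'Ji)\iota_{nk}\longrightarrow\mathrm{id}_{Y_n}\qquad(k\to\infty).$$
For large $k$, therefore, $\|a_k^{-1}\|\le2$.

Place $v\in V_n$ in coordinate $(n,k)$. The operator $v\mapsto a_k^{-1}\tilde S_kJ[0,v]$ extends $B_n$, because $[0,g]=i\iota_{nk}B_ng$ for $g\in G_n$. Thus $K_n\le6\|J\|\|L\|(r_n+2)$, that is, $n\le6\|J\|\|L\|$. ∎

### 3.4 Part (3)

For each $m$, the map $A\mapsto A\triangle[m,\infty)$ is a bijection from the finite sets onto the cofinite sets. By (2) and (Σ), $d_p(E,F)\le(1+K_G\epsilon_m)^2$ for every $m$. Hence $d_p(E,F)=1$.

Suppose $E\cong F$. Then there are $J:Z_{\mathbb N}\to E$ and $L:E\to Z_{\mathbb N}$ with $LJ=\mathrm{id}$. The image of the unit ball under $J$ is weakly compact, so it has uniformly small tails in the $\ell_1$-sum. Hence $LPJ$ is invertible for some projection $P$ onto finitely many summands.

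Each summand is isomorphic to $Z_\emptyset=Y\oplus W$, which is isomorphic to its square. So $Z_{\mathbb N}$ is isomorphic to a complemented subspace of $Z_\emptyset$. This contradicts Lemma 4. ∎

## 4. Proof of Theorem C

Fix $1<p<\infty$. We will construct positively homogeneous bijections $\Phi$ from certain finite-codimensional subspaces of $L_p=L_p[0,1]$ onto $L_p$. They will be weak homeomorphisms on balls and will only change signs: $|\Phi f|=|f|$.

The tools are Pitman's path transformation [P] and Bing's shrinking method, in its Baire category form (see [D]). Proposition 6 is modelled on the Anderson–Schori stability theorem in infinite-dimensional topology. We prove all the versions needed.

### 4.1 Cones

In this section, continuity means sequential continuity for the weak topologies. Put $\|f\|_*=\sup_s|\int_0^sf|$. Because $p>1$, this norm metrizes the weak topology on the balls of $L_p$, and these balls are compact.

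A *cone* is a nonempty set $X\subset L_p\times\mathbb R^d$, $d\ge0$, which is closed under nonnegative scalar multiples and weak limits of sequences, and whose elements $(f,t)$ satisfy $|t|\le C\|f\|_p$ for some fixed $C$. The *modulus* of $x=(f,t)$ is the function $|x|=|f|$. The set $X^1=\{(f,t)\in X:\|f\|_p\le1\}$ is compact and metrizable. A product of cones supported on disjoint subsets of $[0,1]$ is again regarded as a cone.

An *equivalence* of cones is a continuous, positively homogeneous, modulus-preserving bijection. By compactness its inverse is also an equivalence. We write $X\approx X'$ for equivalent cones.

A *width* on $X$ is a continuous positively homogeneous function $w:X\to[0,\infty)$. It defines the cone
$$X_w=\{(x,t):x\in X,\ |t|\le w(x)\}.$$

Let $J\subset[0,1]$ be a finite union of intervals, identified with $[0,|J|]$ by concatenation. Define
$$\mathcal B(J)=\Big\{f\in L_p(J):\int_Jf=0\Big\},\qquad\mathcal P(J)=\Big\{g\in L_p(J):\int_0^sg\ge0\text{ for all }s\Big\}.$$
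Let $\lambda(g)=\int_Jg$, which is a width on $\mathcal P(J)$.

**Lemma 5 (Pitman coordinates).** *There is an equivalence $L_p(J)\to\mathcal P(J)_\lambda$ of the form $f\mapsto(\Pi f,\int_Jf)$. In particular, $\mathcal B(J)\approx\mathcal P(J)$.*

*Proof.* Write $J=[0,l]$, and put
$$\xi(s)=\int_0^sf,\qquad\rho(s)=-\min_{u\le s}\xi(u),\qquad\eta=\xi+2\rho,\qquad a=\rho(l).$$
The increment of $\rho$ over an interval is at most the oscillation of $\xi$ there, so $\rho$ is absolutely continuous. It is locally constant off $\{\xi=-\rho\}$, and $\rho'=-f$ almost everywhere on that set. Thus $\Pi f:=\eta'$ has the same modulus as $f$. Also $\eta\ge\rho\ge0$, so $0\le a\le\eta(l)$.

We have
$$\rho(s)=\min\big(a,\min_{u\ge s}\eta(u)\big).\tag{3}$$
The inequality $\le$ follows from $\eta\ge\rho$ and the monotonicity of $\rho$. If $\rho(s)<a$, then at the first time $u\ge s$ with $\xi(u)=-\rho(s)$ we have $\eta(u)=\rho(s)$. This proves (3).

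Conversely, take the primitive $\eta$ of an element of $\mathcal P(J)$, and any $a\in[0,\eta(l)]$. Define $\rho$ by (3). Its increments are bounded by the oscillations of $\eta$, so it is absolutely continuous. Put $\xi=\eta-2\rho\ge-\rho$.

Given $s$, let $u\le s$ be the last time at which $\eta(u)\le\rho(s)$. Then $\eta(u)=\rho(s)$, and $\eta\ge\rho(s)$ on $[u,l]$. So $\rho(u)=\rho(s)$ and $\xi(u)=-\rho(s)$. Hence $-\rho$ is the running minimum of $\xi$.

Thus $\xi\leftrightarrow(\eta,a)$ is a positively homogeneous bijection, continuous in both directions for uniform convergence. Finally, $\int_Jf=\eta(l)-2a$ runs through $[-\eta(l),\eta(l)]$ as $a$ runs through $[0,\eta(l)]$. ∎

### 4.2 Absorbing an interval

**Proposition 6.** *Let $I_1,\dots,I_N$ be a partition of $[0,1]$ into intervals, and let $X=\prod_k\mathcal B(I_k)$. Then $X_w\approx X$ for every width $w$ on $X$.*

*Proof.* Metrize $X^1$ by $\|x-x'\|_*$, and $X_w^1$ by $\|x-x'\|_*+|t-t'|$. Let $\pi:X_w^1\to X^1$ be the projection.

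Call a compact set $K\subset X^1$ *shrinkable* if, for every $\epsilon>0$, there is a self-equivalence $h$ of $X_w$ such that
$$\sup_{z\in X_w^1}\|\pi hz-\pi z\|_*<\epsilon,\qquad\operatorname{diam}h(\pi^{-1}x)<\epsilon\quad(x\in K).$$
We call the supremum on the left the *displacement* of $h$.

**Step 1.** *Let $J\subset I_k$ be an interval. A compact set $K\subset X^1$ on which $w(x)>0$ and $\int_Jx\ne0$ is shrinkable.*

The idea is to exchange the fibre coordinate with a Pitman coordinate on a very short interval. We may assume $K\neq\emptyset$, so that $J$ and $I_k\setminus J$ both have positive length.

*Coordinates.* Put $\mathcal Y=\mathcal P(I_k\setminus J)\times\prod_{l\ne k}\mathcal B(I_l)$. For $y\in\mathcal Y$, let $\nu(y)$ be the integral of its first component. Lemma 5, applied on $J$ and on $I_k\setminus J$, gives identifications
$$X=\{(g,t,y):|t|\le\min(\lambda(g),\nu(y))\},\qquad L_p(J)\times\mathcal Y=\{(g,t,y):|t|\le\lambda(g)\}.$$
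Here $g\in\mathcal P(J)$, $y\in\mathcal Y$, and $t$ is the integral over $J$. Define $c:L_p(J)\times\mathcal Y\to X$ by
$$c(g,t,y)=\big(g,\ t\min(1,\nu(y)/\lambda(g)),\ y\big),$$
with middle entry $0$ when $\lambda(g)=0$. This is a continuous, positively homogeneous, modulus-preserving surjection. It is injective on $\{\nu>0\}$.

Divide $J$ into $n$ equal intervals $J_i$, and put $\mathcal U=\prod_i\mathcal P(J_i)\times\mathcal Y$. For $u=(g_1,\dots,g_n,y)\in\mathcal U$, write $\lambda_i=\lambda(g_i)$ and $\nu=\nu(y)$. For $s\in[-1,1]^n$, let $f(u,s)\in L_p(J)$ have Pitman coordinates $(g_i,s_i\lambda_i)$ on each $J_i$. Put
$$x(u,s)=c(f(u,s),y),\qquad Q(u,s,s_0)=\big(x(u,s),\ s_0\,w(x(u,s))\big).$$
Then $Q:\mathcal U\times[-1,1]^{n+1}\to X_w$ is a continuous surjection. It is positively homogeneous in $u$, and $|Q(u,s,s_0)|=|u|$.

*Cutoffs.* Let $\mu=\max_i4^i\lambda_i$. Where $\mu>0$, set
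$$\varphi_i=\Big(\frac{2\cdot4^i\lambda_i}\mu-1\Big)^+,\qquad\chi_i=\min\Big(1,\Big(\frac{4\cdot4^i\lambda_i}\mu-1\Big)^+\Big).$$
Some $\varphi_i$ equals $1$, and $\varphi_i>0$ implies $\chi_i=1$. If $i_0$ is the first index with $\chi_{i_0}>0$, then
$$\sum_{\chi_i>0}\lambda_i\le\tfrac43\,4^{-i_0}\mu\le\tfrac{16}3\lambda_{i_0}.$$

For $u\in\mathcal U^1$, Hölder's inequality gives $\lambda_i\le\int_{J_i}|u|\le n^{1/p-1}$. Suppose that $s,s'$ differ only at indices with $\chi_i>0$. Summing over the completed intervals and one incomplete interval, we get $\|f(u,s)-f(u,s')\|_*\le13\,n^{1/p-1}$. The map $c$ does not depend on $n$ and is uniformly continuous on the unit ball. So there are numbers $\tau_n\to0$ such that, for all such $u,s,s'$,
$$\|x(u,s)-x(u,s')\|_*\le\tau_n.\tag{4}$$

Where $\mu>0$, define
$$w_-(u,s)=\min_{\sigma\in[-1,1]^n}w\Big(x\big(u,\ ((1-\chi_i)s_i+\chi_i\sigma_i)_i\big)\Big)\le w(x(u,s)).$$
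For a constant $C$ to be chosen, define angles
$$\alpha_i(u,s)=\frac\pi2\,\varphi_i\,\min\Big(1,\ \frac{C\min(\mu,\nu,w_-)}{\|u\|_*}\Big),$$
and put $\alpha_i=0$ where $\mu=0$. The angles are continuous on $\{u\ne0\}$ and invariant under positive scaling of $u$. They do not depend on those $s_j$ for which $\chi_j=1$ or $\lambda_j=0$.

*The map.* Let $R_\alpha$ be rotation of the disc through the angle $\alpha$, transferred to the square $[-1,1]^2$ by radial rescaling. Thus $R_0$ is the identity, and the quarter turn is $(a,b)\mapsto(-b,a)$.

Define $H(u,s,s_0)$ by keeping $u$ fixed and applying $R_{\alpha_i}$ to the pair $(s_0,s_i)$, successively for $i=1,\dots,n$. Only $s_0$ and coordinates with $\chi_i=1$ move, so the angles do not change. Hence $H$ is a bijection, whose inverse undoes the rotations in reverse order.

Both $H$ and $H^{-1}$ respect the fibres of $Q$. To see this, take two points with the same image $(x,t)$. They have the same $y$, and hence the same $\nu$.

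* If $\nu=0$ or $w(x)=0$, all angles vanish at both points.
* Otherwise the points differ only in coordinates $s_i$ with $\lambda_i=0$. These coordinates affect neither $Q$ nor the angles, and they are not rotated.

So $H$ induces a positively homogeneous, modulus-preserving bijection $h$ of $X_w$.

To check continuity, let $z_m\to z$ in $X_w$. Any subsequence has a further subsequence with convergent lifts under $Q$. If the limit lift has $u\ne0$, continuity of $H$ gives $hz_m\to hz$ along it. If $u=0$, then $z=0$ and $hz_m\to0$ along it, because $H$ fixes $u$. Thus $h$ is an equivalence. By (4), its displacement is at most $\tau_n$, whatever the value of $C$.

*Shrinking.* If $x=x(u,s)\in K$, then $\nu\ge|\int_Jx|$ and $\mu\ge\frac1n|\int_Jx|$. For large $n$, (4) also gives $w_-\ge\frac12\min_Kw$. Having fixed $n$, we can therefore choose $C$ so large that at every point over $K$ one of the rotations is a quarter turn.

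After that rotation, the zeroth coordinate no longer depends on the initial value of $s_0$. Later rotations combine it only with previously untouched coordinates, so its final value $s_0'$ is also independent of $s_0$.

Hence $h(\pi^{-1}x)$ consists of points $(x',s_0'w(x'))$ with $s_0'$ fixed and $\|x'-x\|_*\le\tau_n$. Its diameter tends to zero as $n\to\infty$, uniformly on $K$. This proves Step 1.

**Step 2.** *The whole of $X^1$ is shrinkable.*

Let $K_1,K_2$ be shrinkable. Choose $h_2$ for $K_2$ and $\epsilon$. By compactness, there is $\delta\in(0,\epsilon)$ such that $h_2$ maps each of the following onto a set of diameter less than $2\epsilon$:

* any subset of $X_w^1$ of diameter less than $\delta$;
* the preimage under $\pi$ of the $\delta$-ball about any point of $K_2$.

Choose $h_1$ for $K_1$ and $\delta$. Then $h_2h_1$ works for $K_1\cup K_2$ and $2\epsilon$. Thus finite unions of shrinkable sets are shrinkable.

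The compact set $\{x\in X^1:w(x)\ge\epsilon\}$ omits $0$. It is therefore a finite union of sets as in Step 1, and so is shrinkable. If the displacement of $h$ is small enough, then $\operatorname{diam}h(\pi^{-1}x)\le5\epsilon$ for all remaining $x$, by uniform continuity of $w$. This proves Step 2.

**Step 3.** *Passing to a limit.*

Let $\mathcal E$ be the uniform closure of the maps $\pi h:X_w^1\to X^1$, where $h$ runs through the self-equivalences of $X_w$. This is a complete metric space. The maps all of whose fibres have diameter less than $\epsilon$ form an open subset, by compactness.

This subset is dense. Given $\pi h_0$, take $h$ from Step 2 with a sufficiently small parameter. Then $\pi h^{-1}h_0$ is close to $\pi h_0$, and its fibres $h_0^{-1}h(\pi^{-1}x)$ are small. By Baire's theorem, $\mathcal E$ contains an injective map $\Phi$.

For each $m\ge0$ in the unit ball of $L_p$, every $\pi h$ maps the compact set $\{z:|z|\le m\}$ onto the compact set $\{x:|x|\le m\}$. The uniform limit $\Phi$ does the same. In particular, $\Phi$ is onto and $|\Phi z|\le|z|$. Taking $m=|\Phi z|$ and using injectivity gives $|z|\le|\Phi z|$.

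Finally, $\Phi(tz)=t\Phi(z)$ for $0\le t\le1$. So $\Phi$ extends to an equivalence $X_w\to X$. ∎

**Corollary 7.** *Let $\mathcal N$ be a finite-dimensional space of step functions, and let $Z=\{f\in L_p:\int fg=0\text{ for all }g\in\mathcal N\}$. Then $Z\approx L_p$.*

*Proof.* There are a partition into intervals $I_1,\dots,I_N$ and a subspace $\Gamma\subset\mathbb R^N$ such that $Z=\{f:(\int_{I_j}f)_j\in\Gamma\}$. Let
$$C_N=\{(b,t)\in\mathbb R^N\times\Gamma:\ |t_j|\le b_j\text{ for all }j\},$$
and let $C_k$ be its projection onto the coordinates $(b,t_1,\dots,t_k)$. Each $C_k$ is a polyhedral cone. Define
$$X_k=\Big\{(g,t_1,\dots,t_k):\ g\in\prod_j\mathcal P(I_j),\ \big((\lambda(g_j))_j,t_1,\dots,t_k\big)\in C_k\Big\}.$$
By Lemma 5, $X_N\approx Z$ and $X_0\approx X:=\prod_j\mathcal B(I_j)$.

The fibre of $C_k$ over $z\in C_{k-1}$ is a compact interval $[\beta_-(z),\beta_+(z)]$. Here $\beta_-$ is a maximum, and $\beta_+$ a minimum, of finitely many linear forms. Subtracting the midpoint of this interval shows that $X_k\approx(X_{k-1})_w$ for a width $w$.

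If $X_{k-1}\approx X$, transport $w$ to $X$ and apply Proposition 6 to get $X_k\approx X$. By induction, $Z\approx X$. The choice $\Gamma=\mathbb R^N$ gives $L_p\approx X$ as well. ∎

### 4.3 Passing to free lattices

Let $\mathcal N$ and $Z$ be as in Corollary 7, and let $\Phi:Z\to L_p$ be an equivalence. Since $\Phi$ preserves moduli, it maps $(L_1/\mathcal N)^*=Z\cap L_\infty$ bijectively onto $L_1^*=L_\infty$. In both dual spaces,
$$\sup_{\|x\|\le1}\sum_k|\langle f_k,x\rangle|^p=\Big\|\sum_k|f_k|^p\Big\|_\infty .$$
So composition with $\Phi$ preserves the norm (1) and the lattice operations, on all positively homogeneous functions.

We must check that it maps one free lattice onto the other. For $x\in L_\infty\subset L_1$, the function $f\mapsto\int x\,\Phi f$ is positively homogeneous and weakly continuous on the ball of the reflexive space $Z$. By [OTTT, Proposition 2.2], such functions are uniform limits, on the ball, of lattice-linear combinations of continuous linear functionals.

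These functionals are given by elements of $L_{p'}\subset L_1$. So for each $\epsilon>0$ there is $h\in\mathrm{FBL}^p[L_1/\mathcal N]$ with
$$|\delta_x(\Phi f)-h(f)|\le\epsilon\|f\|_p\qquad(f\in Z\cap L_\infty).$$
Since $\sum_k\|f_k\|_p^p\le\|\sum_k|f_k|^p\|_\infty$, the function $\delta_x\circ\Phi-h$ has norm (1) at most $\epsilon$. Thus $\delta_x\circ\Phi\in\mathrm{FBL}^p[L_1/\mathcal N]$.

These $\delta_x$ generate $\mathrm{FBL}^p[L_1]$, and the same argument applies to $\Phi^{-1}$. Therefore
$$\mathrm{FBL}^p[L_1/\mathcal N]\ \text{ is lattice isometric to }\ \mathrm{FBL}^p[L_1].$$
Take $\mathcal N=\mathcal R_n$ and use (Σ) with $C=1$. Since $\ell_1(L_1)$ is isometric to $L_1$, this gives the lattice isometry in Theorem C.

Suppose $F$ were isomorphic to a complemented subspace of some $L_1(\mu)$. Then $F^*$ would be injective, so the spaces $\mathcal R_n^\perp$ would be uniformly complemented in $L_\infty$. Their complements would be uniformly isomorphic to $L_\infty/\mathcal R_n^\perp=\mathcal R_n^*$, and hence to $\ell_2^n$ by Khintchine's inequality. This is impossible, because the projection constants of $\ell_2^n$ tend to infinity. ∎

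## 5. Proof of Proposition D

We refine the differentiation argument of [OTTT, §10]. Let $T$ be the lattice isometry. By the universal property, the real-valued lattice homomorphisms on a free lattice are exactly the point evaluations. So $Tf=f\circ\Phi$ for a bijection $\Phi:F^*\to E^*$.

The quantity $\sup_{x\in B_E}(\sum_{k\le n}|x_k^*(x)|^p)^{1/p}$ is the norm of the homomorphism $f\mapsto(f(x_k^*))_k$ into $\ell_p^n$. Hence $\Phi$ preserves these quantities.

Let $x\in B_E$ be strongly exposed by a norm-one functional $\Phi y_0^*$. For $y^*\in F^*$ and $t\ge0$,
$$\sup_{e\in B_E}\big(|\Phi y_0^*(e)|^p+t|\Phi y^*(e)|^p\big)=\sup_{y\in B_F}\big(|y_0^*(y)|^p+t|y^*(y)|^p\big).$$
Taking right derivatives at $t=0$ gives
$$|T\delta_x(y^*)|=\lim_{\epsilon\downarrow0}\ \sup\{|y^*(y)|:y\in B_F,\ |y_0^*(y)|>1-\epsilon\}=:N(y^*),$$
and $N$ is a seminorm.

The function $T\delta_x$ is continuous on line segments, takes both signs, and vanishes exactly on $\ker N$. The complement of a subspace of codimension at least two is polygonally connected, so $\ker N$ is a hyperplane. Thus $N$ is the modulus of a linear functional, and $T\delta_x$ has opposite signs on the two sides of $\ker N$. It follows that $T\delta_x$ is linear. Being weak\* continuous on $B_{F^*}$, it equals $\delta_y$ for some $y\in F$.

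By Phelps's theorem [Ph], the Radon–Nikodým property makes $B_E$ the closed convex hull of its strongly exposed points. Hence $T\delta_x=\delta_{Ux}$ for all $x\in E$, where $U:E\to F$ is a linear isometry. Since $U^*=\Phi$ is injective, $U$ is onto. ∎
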